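# The cost of relay-to-relay interference: exact thresholds and approximate capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K$ source–destination pairs communicating through $N$ single-antenna relays that hear one another. Without relay-to-relay links, the cut-set bound on the degrees of freedom (DoF) is known to be achievable. We show that a single such link can destroy this. For generic first and second hops, $N$ interfering full-duplex relays deliver $N$ DoF if and only if $K\ge N(N-1)$. In particular, the $K\times K\times K$ network with interfering relays has fewer than $K$ DoF for every $K\ge3$, whatever code is used. We also find the exact threshold for half-duplex relays. In the other direction, $2K$ full-duplex or $4K$ half-duplex relays deliver all $K$ DoF. Under Rayleigh fading with $N\ge 8K$ half-duplex relays, we determine the capacity region within 12 bits per user, uniformly in $K$, $N$ and the SNR.

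## 1. Model and results

In each slot the sources send $x\in\mathbb C^K$ and the relays send $u\in\mathbb C^N$. The relays and the destinations receive, respectively,
$$Hx+Gu+z\qquad\text{and}\qquad Fu+z'.$$
The noises are independent $\mathcal{CN}(0,1)$, and $G$ has zero diagonal. Write $h_k$ for column $k$ of $H$ and $f_k$ for row $k$ of $F$.

Source $k$ has an independent message for destination $k$. Each transmitter has average power $P$, and all nodes know the channel. A relay's transmission is an arbitrary function of its past observations. A *full-duplex* relay always listens. A *half-duplex* relay either listens or transmits in each slot, and may choose adaptively.

For fixed gains let $d=\limsup_{P\to\infty}C_{\rm sum}(P)/\log P$, with logarithms to base 2. The cut-set bounds are
$$d_{\rm FD}\le\min(K,N),\qquad d_{\rm HD}\le\min(K,N/2).$$
"Almost every $G$" may be read either among all zero-diagonal matrices or among the symmetric ones.

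### Previous results

- For $G=0$, Shomorony and Avestimehr [2] proved $d_{\rm FD}=\min(K,N)$ for almost all gains. This extends the case $K=N=2$ of Gou et al. [3].
- With interfering relays, Gou, Wang and Jafar [4] proved that the cut-set bound is still achieved when $K=N=2$.
- For general $K$ and interfering half-duplex relays under Rayleigh fading, Shin, Mai, Jung and Yang [1] approach $K$ DoF by relay selection with $N=\omega(P^{3K-2})$. Wang et al. [5] give decode-and-forward lower bounds for fixed $N$.
- For fading two-hop networks with $G=0$, Jeon, Wang and Gastpar [6] found the sum capacity within a constant gap when $K=2$. They list the $K$-user case as unknown. Bölcskei et al. [7] found the capacity scaling for fixed $K$ and $P$ as $N\to\infty$.

These results leave open whether relay-to-relay interference ever costs DoF, and how many relays are needed to overcome it.

### New results

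**Theorem 1 (exact thresholds).** Let $N\ge2$.

(a) Fix any $G\ne0$. For almost every $(H,F)$,
$$d_{\rm FD}=N\iff K\ge N(N-1).$$

(b) For almost every $(H,G,F)$,
$$d_{\rm HD}=N/2\iff K\ge N-1.$$

**Theorem 2 (linearly many relays suffice).** For almost every $(H,G,F)$, we have $d_{\rm FD}=K$ if $N\ge2K$, and $d_{\rm HD}=K$ if $N\ge4K$.

Thus the least number of relays giving $K$ DoF satisfies
$$K<N_{\rm FD}\le 2K\quad(K\ge3),\qquad 2K<N_{\rm HD}\le4K\quad(K\ge2).$$
In particular, the theorem of [4] does not extend to three or more users.

The third theorem concerns the fading model of [1]. The entries of $H$ and $F$, and the free entries of $G$, are independent $\mathcal{CN}(0,1)$. They are redrawn independently in every slot, or in every block of a fixed length, and are known causally.

**Theorem 3 (approximate capacity).** Under this fading model, let the relays be half-duplex, with $N\ge8K$ and $P>0$. All users can simultaneously achieve the rate $(\log(1+NP)-11.7)^+$. No user can exceed $\log(1+NP)+0.3$.

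Our schemes use global channel knowledge and long codes, whereas the protocol of [1] uses only local knowledge. The theorems concern the limits of the network, not the complexity of reaching them.

The main difficulty is the converse in Theorem 1, which covers all nonlinear codes. Sections 2 and 3 prove it.

## 2. An entropy obstruction

A code that saturates the relays will give an approximate solution of a functional equation
$$\sum_v a_v\psi_v(b_vu)=\Gamma u.$$
The functions $\psi_v$ are arbitrary, and the equation need only hold on a set of density $P^{-o(n)}$, where $n$ is the block length. We show that this is impossible under a linear independence condition.

The proof uses conditionally independent copies, as in Zhang and Yeung [8]. Step 1 is an entropic form of the Cauchy–Schwarz complexity argument [9]. Step 2 is in the spirit of Manners [10]. Step 3 follows Tao's entropic Balog–Szemerédi–Gowers argument [11].

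### 2.1 Dimension

Consider a sequence of probability spaces with $P\to\infty$ and arbitrary block lengths $n$. There is side information $\Omega$. It determines a set of *active* slots of expected size $n_0$, with $n_0/n$ bounded away from zero.

A *signal* is a random vector $A\in\mathbb C^n$ that vanishes off the active slots and has $\mathbb E\|A\|^2=O(nP)$. Fixed matrices act on tuples of signals slot by slot. Let $[A]$ denote coordinatewise rounding to Gaussian integers, and let $\mathbb H$ denote Shannon entropy. For tuples of signals put
$$\dim A=\frac{\mathbb H([A]\mid\Omega)}{n_0\log P},\qquad \dim(A\mid B)=\dim(A,B)-\dim B .$$
Besides the Shannon inequalities, we use two facts.

**(E1)** A signal supported on an $\Omega$-measurable set of expected size $n_1$ has dimension at most $n_1/n_0+o(1)$.

Indeed, a rounded coordinate with conditional second moment $p$ has entropy at most $\log(1+p)+O(1)\le\log P+O(1+p/P)$.

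**(E2)** $\dim(LA\mid A)=o(1)$ for every fixed matrix $L$.

Indeed, $[A]$ leaves only $2^{O(n)}$ possibilities for $[LA]$.

From now on, equalities and inequalities between dimensions are understood up to $o(1)$. We write:

- $A\prec B$ if $\dim(A\mid B)=0$;
- $A\equiv B$ if $\dim(A-B)=0$.

Both relations are transitive, respect linear operations, and **persist when $\Omega$ is enlarged**. An $r$-tuple is *full* if its dimension is $r$. Surjective linear images of full tuples are full. A *fresh* full tuple is obtained by drawing, independently in each active slot, uniform Gaussian integers of modulus at most $\sqrt P$.

### 2.2 Substitution

A *template* is a pair of tuples $(A,B)$ with side information $\Omega_0$, such that $A$ is full relative to $\Omega_0$. A *copy* is a pair $(A',B')$ for which $(\Omega_0,A',B')$ has the law of $(\Omega_0,A,B)$. Every relation $\prec$ or $\equiv$ in the template holds in each copy, relative to any $\Omega$ containing $\Omega_0$.

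**Lemma 4.** Let $x$ be full relative to some $\Omega$ containing $\Omega_0$. One can extend the probability space and enlarge $\Omega$, keeping $x$ full, so as to do either of the following.

(i) For any matrix $L'$, create a copy with $A'\equiv L'x$. Given $\Omega_0$, it is independent of all earlier variables.

(ii) Suppose a copy with $A\equiv Lx$ is given. Let $\pi$ and $L'$ be matrices with $\pi L'=\pi L$, and let $\Phi$ be a subtuple with $\Phi\prec\pi A$ in the template. Create a copy with $A'\equiv L'x$ and $\Phi'\equiv\Phi$.

*Proof.* Part (i) is the construction below with $\pi=0$ and $\Phi$ empty. Let $A$ have $r$ components and let $\pi$ have rank $\rho$.

Draw the new copy from the template's conditional law given $(\Omega_0,[\pi A],[\Phi])$, conditionally independently of all earlier variables. Then $\pi A'\equiv\pi A$ and $\Phi'\equiv\Phi$. In the template, $\dim(A\mid\pi A,\Phi)=r-\rho$. By conditional independence, $\dim(A'\mid x)\ge r-\rho$ relative to $\Omega$.

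Put $D=A'-L'x$. Since $\pi D\equiv0$, we have $\dim D\le r-\rho$. Therefore
$$\dim(x\mid D)=\dim(x,A')-\dim D\ge\dim x .$$
Add $[D]$ to $\Omega$. ∎

### 2.3 The obstruction

**Proposition 5.** Let $m\ge2$. Take columns $a_1,\dots,a_m\in\mathbb C^r$, rows $b_1,\dots,b_m\in\mathbb C^{1\times s}$, and $\Gamma\in\mathbb C^{r\times s}$. Suppose that the $b_v$ are pairwise linearly independent, and that the matrices $\Gamma,a_1b_1,\dots,a_mb_m$ are linearly independent. Then there is no pair consisting of a full $s$-tuple $U$ and an $m$-tuple $V$ such that
$$V_v\prec b_vU\quad(1\le v\le m),\qquad \sum_v a_vV_v\equiv\Gamma U. \tag{1}$$

*Proof.* Call such a pair, with its side information, a *solution*. Suppose one exists.

Let $x=(x_1,\dots,x_k)$ consist of $s$-tuples, and let $x_{-j}$ be $x$ with $x_j$ omitted. Call a tuple *degenerate in $x$* if it is $\equiv\sum_j\Phi_j$ with $\Phi_j\prec x_{-j}$. Linear combinations of degenerate tuples are degenerate.

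A solution is *$k$-split* if there is a full $x=(x_1,\dots,x_k)$ such that $U\equiv\sum_jx_j$ and $V$ is degenerate in $x$. This plays the role of "$V$ is a polynomial in $U$ of degree less than $k$".

**Step 1: there is an $m$-split solution.** Use the solution as a template with $A=U$. Take a fresh full $x=(x_1,\dots,x_m)$. By Lemma 4(i), take a copy $(U,V)$ with $U\equiv\sum_jx_j$.

Fix $v$. For each $j\neq v$ choose a column $w_j$ with $b_vw_j=1$ and $b_jw_j=0$. Lemma 4(ii), with $\pi=b_v$, gives a copy with
$$U'\equiv x_v+\sum_{j\ne v}w_jb_vx_j,\qquad V'_v\equiv V_v .$$
For $j\ne v$ we have $V'_j\prec b_jU'\prec x_{-j}$. The tuple $\Gamma U'$ is degenerate, because it is linear in $x$ and $m\ge2$. Hence
$$a_vV_v\equiv\Gamma U'-\sum_{j\ne v}a_jV'_j$$
is degenerate. Since $a_v\ne0$, so is $V_v$. Repeat this for every $v$.

**Step 2: for $k\ge2$, a $(k+1)$-split solution gives a $k$-split solution.** Use the split solution as a template with $A=\xi=(\xi_0,\dots,\xi_k)$, where
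$$U\equiv\sum_{l=0}^k\xi_l,\qquad V\equiv\sum_{l=0}^k\Phi_l,\qquad\Phi_l\prec\xi_{-l}.$$
Take a fresh full $x=(x_1,\dots,x_k)$. Say that a copy has *type* $\lambda\in\{1,2\}^k$ if $\xi\equiv Lx$ for a matrix $L$ whose block rows sum to $(\lambda_1I,\dots,\lambda_kI)$. Such a copy has $U\equiv\sum_j\lambda_jx_j$.

*Claim.* Suppose a copy has type $\lambda$ with $\lambda_j=2$. Let $\lambda'$ be $\lambda$ with this entry changed to 1. Then we can create two copies of type $\lambda'$ such that $V-V'-V''$ is degenerate in $x$.

Put $y=(\lambda_lx_l)_{l\ne j}$. Since $V\prec\sum_l\xi_l$, Lemma 4(ii) lets us replace the given copy by one with $\xi\equiv(x_j,x_j,y)$ and the same $V$ up to $\equiv$. Apply Lemma 4(ii) twice to this copy, with $\pi$ deleting $\xi_1$ and $\xi_0$ respectively. We get copies with
$$\xi'\equiv(x_j,0,y),\quad\Phi_1'\equiv\Phi_1,\qquad\text{and}\qquad \xi''\equiv(0,x_j,y),\quad\Phi''_0\equiv\Phi_0 .$$
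Both have type $\lambda'$, and
$$V-V'-V''\equiv-\Phi_0'-\Phi_1''+\sum_{l\ge2}(\Phi_l-\Phi_l'-\Phi_l'').$$
The first two terms are $\prec y\prec x_{-j}$. Each remaining term omits one block of $y$, so it is $\prec x_{-i}$ for some $i\ne j$. This proves the claim.

Now create a copy $V^*$ of type $(2,\dots,2)$ and apply the claim recursively. We obtain copies $V^{(1)},\dots,V^{(2^k)}$ of type $(1,\dots,1)$ such that $V^*-\sum_iV^{(i)}$ is degenerate in $x$. Set
$$\tilde U=\sum_jx_j,\qquad \tilde V=\frac{V^*-\sum_iV^{(i)}}{2-2^k}.$$
The denominator is nonzero because $k\ge2$. The tuple $\tilde U$ is full, $\tilde V_v\prec b_v\tilde U$, and
$$\sum_va_v\tilde V_v\equiv\frac{2\Gamma\tilde U-2^k\Gamma\tilde U}{2-2^k}=\Gamma\tilde U.$$
So $(\tilde U,\tilde V)$ is a $k$-split solution.

**Step 3: there is a solution whose conditionally independent copies satisfy**
$$V_v-V'_v\prec b_v(U-U')\quad\text{for all }v. \tag{2}$$

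By Steps 1 and 2 there is a 2-split solution $Z=(U,V)$. Write $U\equiv x_1+x_2$ and $V\equiv\Phi_1+\Phi_2$, with $\Phi_1\prec x_2$ and $\Phi_2\prec x_1$. Put $S=([x_2],[\Phi_1])$. Each of $S$, $Z$ and $Z-S$ has dimension at most $s$, while $\dim(Z,S)\ge2s$.

Let $Z'$ be a conditionally independent copy of $Z$ given $(\Omega,S)$. Then
$$\dim(Z,Z',S)=2\dim(Z,S)-\dim S\ge3s.$$
Each of the pairs $(Z,Z')$ and $(Z-S,Z'-S)$ determines $Z-Z'$, and together they determine $(Z,Z',S)$. Submodularity gives
$$\dim(Z-Z')\le2s+2s-3s=s .$$

Add $S$ to $\Omega$. We still have $\dim Z=s$, so $U$ remains full. By independence, $\dim(Z-Z'\mid Z')=s$. Thus the normalized mutual information between $Z'$ and $Z-Z'$ is $o(1)$.

By (E2) and data processing, the same holds for $Z_v'$ and $Z_v-Z'_v$, where $Z_v=(b_vU,V_v)$. Hence
$$\dim(Z_v-Z_v')=\dim(Z_v-Z'_v\mid Z'_v)\le\dim Z_v=1.$$
The first component $b_v(U-U')$ alone has dimension at least $\dim(b_vU\mid U')=1$. This proves (2).

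**Step 4: contradiction.** Choose $m+1$ positions $(i,j)$ on which $a_1b_1,\dots,a_mb_m,\Gamma$ remain linearly independent.

Consider the commutative ring of finite formal sums $\sum_{\alpha\in\mathbb C}c_\alpha\langle\alpha\rangle$, with $\langle\alpha\rangle\langle\beta\rangle=\langle\alpha\beta\rangle$. Over this ring, form the square matrix whose row $(i,j)$ is
$$\big(a_{1i}\langle b_{1j}\rangle,\ \dots,\ a_{mi}\langle b_{mj}\rangle,\ \Gamma_{ij}\langle1\rangle\big).$$
Let $\sum_\alpha c_{ij\alpha}\langle\alpha\rangle$ be the cofactors of its last column. They annihilate every other column, which means
$$\sum_{i,j,\alpha:\ \alpha b_{vj}=\beta}c_{ij\alpha}\,a_{vi}=0\qquad\text{for all }v\text{ and all }\beta\in\mathbb C. \tag{3}$$
Applying the homomorphism $\langle\alpha\rangle\mapsto\alpha$ to the determinant gives
$$\kappa:=\sum_{i,j,\alpha}c_{ij\alpha}\,\alpha\,\Gamma_{ij}\ne0 .$$

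Use the solution from Step 3 as a template, and take one fresh full signal $x$. For each of the finitely many pairs $(j,\alpha)$ that occur, Lemma 4(i) gives a copy with $U^{j\alpha}\equiv\alpha e_jx$. These copies are independent given the template's side information. By (2),
$$V_v^{j\alpha}\equiv V_v^{j'\alpha'}\quad\text{whenever}\quad\alpha b_{vj}=\alpha'b_{vj'}.$$
Multiply row $i$ of (1) for the copy $(j,\alpha)$ by $c_{ij\alpha}$, and sum. By (3),
$$\kappa x\equiv\sum_v\sum_{i,j,\alpha}c_{ij\alpha}\,a_{vi}V_v^{j\alpha}\equiv0 .$$
This contradicts the fullness of $x$. The number of operations used does not depend on $P$ or $n$, so all accumulated errors are $o(1)$. ∎

## 3. The converse in Theorem 1

### 3.1 From codes to signals

A relay may react to arbitrarily fine details of its observation. We handle this with an exact simulation of Gaussian noise by dithered quantization [12].

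A real $\mathcal N(0,\frac12)$ variable has the law of $\Delta$ times an independent uniform variable on $[-\frac12,\frac12]$, where $\Delta=\sqrt2\,\chi_3$. For each real coordinate of each reception, independently draw $\Delta$ and a uniform $\Theta\in[0,1)$. Let the receiver observe the point of $\Delta(\mathbb Z+\Theta)$ nearest to the noiseless value.

Given $\Delta$, the messages and the past, the error is uniform on $[-\Delta/2,\Delta/2]$. So the joint law of messages, transmissions and observations is unchanged. Given $(\Delta,\Theta)$ and the rounded noiseless value, the observation has at most $2+1/\Delta$ possible values, and $\mathbb E\log(2+1/\Delta)<\infty$.

Let $\Omega$ contain all the pairs $(\Delta,\Theta)$ and any randomness used by the code. In the half-duplex case, add the listen/transmit schedule, which reveals at most $Nn$ bits about the messages. For now, all slots are active.

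Take codes with $P\to\infty$, sum rate $(d-o(1))\log P$ and error probability $o(1)$. Let $X$ and $U$ be the transmitted tuples. Let $Y=FU$ and $R=HX+GU$ be the noiseless receptions, with $R_i$ set to zero whenever relay $i$ is not listening.

Given $\Omega$, each receiver's observations are determined by its rounded noiseless reception up to $O(n)$ bits. Together with Fano's inequality, this gives
$$U_i\prec R_i,\qquad X_k\prec Y_k=f_kU,\qquad d\le\dim Y\le\dim U. \tag{4}$$

### 3.2 Full duplex

Suppose $d=N$ and $K<N(N-1)$. By (4), $U$ is full. Since $\dim(R_i,U_i)\le1=\dim U_i$, we also have $R_i\prec U_i$. Thus
$$\sum_ie_iR_i-\sum_kh_kX_k=GU$$
is a solution of (1), with $\Gamma=G$ and pairs $(a_v,b_v)$ equal to $(e_i,e_i^T)$ and $(-h_k,f_k)$.

The $N+1$ matrices $e_ie_i^T$ and $G$ are linearly independent. Rank-one matrices span all $N\times N$ matrices, and $N+1+K\le N^2$. So for some $(H,F)$, adjoining the matrices $h_kf_k$ preserves independence. This is the nonvanishing of a polynomial, so it holds for almost every $(H,F)$. The rows $e_i^T$ and $f_k$ are also pairwise independent almost everywhere. This contradicts Proposition 5.

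### 3.3 Half duplex

Suppose $d=N/2$ and $K\le N-2$. Pass to a subsequence along which the expected fraction of slots with transmitting set $T$ converges to a limit $\lambda_T$. Put $\tau=\sum_T\lambda_T|T|$. By (4) and (E1),
$$N/2\le\dim Y\le\dim U\le\tau,\qquad \dim U\le\sum_i\dim U_i\le\sum_i\dim R_i\le N-\tau .$$
So equality holds throughout. In particular $\tau=N/2$ and $R_i\prec U_i$.

We also have $\dim Y\le\sum_T\lambda_T\min(K,|T|)$. Hence $|T|\le K$ whenever $\lambda_T>0$. Choose $T$ with $\lambda_T>0$ and $|T|\ge N/2$, and let $L$ be its complement. Both sets have at least two elements, so
$$|L||T|\ge N\ge K+2 .$$

Add to $\Omega$ the rounded values of $U$ in all slots whose transmitting set is not $T$. This costs at most $\tau-\lambda_T|T|$ dimensions. For $i\in L$ we now have $U_i\equiv0$, and therefore $R_i\equiv0$.

Declare the slots with transmitting set $T$ active, and restrict all signals to them. Then $U_T$ is full, and
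$$X_k\prec f_{k,T}U_T,\qquad \sum_kh_{k,L}X_k\equiv-G_{LT}U_T,$$
where subscripts denote restriction. Here $K\ge|T|\ge2$ and $K+1\le|L||T|$. As in Section 3.2, the hypotheses of Proposition 5 hold almost everywhere, simultaneously for all such $T$. This is a contradiction. ∎

## 4. Achievability for fixed channels

### 4.1 Polynomial signalling

We use real interference alignment [13], together with the idea from [2] of decoding a polynomial and re-evaluating it at another point.

Call $\theta\in\mathbb C^q$ *good* if, for every $e\ge1$, there is $c>0$ such that
$$|p(\theta)|\ge c\,\|p\|_\infty^{-(D/2-3/4)},\qquad D=\binom{q+e}{q},$$
for all nonzero integer polynomials $p$ of degree at most $e$. Here $\|p\|_\infty$ is the largest absolute value of a coefficient.

Kleinbock [14, Theorem 1.1] proves the following. If $1,\varphi_1,\dots,\varphi_{D-1}$ are holomorphic and linearly independent over $\mathbb R$, then for almost every $\theta$ and every $\nu>D/2-1$, only finitely many integer vectors $(n_0,\mathbf n)$ with $\mathbf n\neq0$ satisfy $|n_0+\mathbf n\cdot\varphi(\theta)|\le\|\mathbf n\|_\infty^{-\nu}$. Applied to the monomials, this shows that almost every point is good.

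A rational map with dense image is a submersion off a proper algebraic subset. So it sends almost every point to a good point.

Fix a large $\ell$. Let $e=\ell+K+1$ and $Q=\lfloor P^{1/(D+1)}\rfloor$. A *data symbol* is a polynomial of degree at most $\ell$ with coefficients in $\{0,\dots,Q-1\}$. It carries $\binom{q+\ell}{q}/(D+1)$ DoF, which tends to 1 as $\ell\to\infty$.

Every polynomial decoded below has degree at most $e$ and integer coefficients of size $O(Q)$. Decoders search only this range. Scaling all transmissions by a small constant times $\sqrt P/Q$ then meets the power constraints. We suppress this factor.

At a good point, the scaled values of distinct such polynomials differ by at least a constant times
$$\sqrt P\,Q^{-D/2-1/4}\ge Q^{1/4}.$$
So a node that hears a fixed nonzero multiple of $p(\theta)$ recovers the polynomial $p$ with error probability $o(1)$.

Each scheme runs for a fixed large number of blocks, starting from zero symbols, with one extra block to empty the relays. Its error probability is $o(1)$. Independent repetition and an outer code remove the errors without loss of DoF. It therefore suffices to count data symbols per slot.

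### 4.2 Proof of Theorem 2

**Full duplex.** Use $N=2K$ relays. Let $Z^0$ and $Z^1$ be $2K\times2K$ matrices of indeterminates, with superscripts read modulo 2. Split each into column blocks $Z^b=[Z^b_1\ Z^b_2]$ of width $K$. Let $\Gamma$ be a matrix with one indeterminate for each free entry of $G$.

Choose auxiliary matrices $H'$ and $F'$ of the same sizes as $H$ and $F$. For $t=1,2$, define the evaluation point $\theta_{b,t}$ as follows:

- $\Gamma=G$;
- $Z^b$ has column block $t$ equal to $H$ and the other equal to $H'$;
- $(Z^{b-1})^{-1}$ has row block $t$ equal to $F$ and the other equal to $F'$.

Each of these four points is a birational function of $(H,G,F,H',F')$. By Fubini's theorem, for almost every channel we can choose $H',F'$ so that all four are good.

Block $b$ has two slots. It carries two vectors $\mu_{b,1},\mu_{b,2}$, each containing one data symbol per source. At the start of the block, relay $i$ knows entry $i$ of
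$$s_{b-1}=Z_1^{b-1}\mu_{b-1,1}+Z_2^{b-1}\mu_{b-1,2}.$$
In slot $t$ the relays send $s_{b-1}(\theta_{b,t})$ and the sources send $(-1)^{t-1}\mu_{b,t}(\theta_{b,t})$.

The destinations hear $Fs_{b-1}(\theta_{b,t})=\mu_{b-1,t}(\theta_{b,t})$, so each decodes its own symbol. In the two slots, relay $i$ decodes entry $i$ of
$$Z_1^b\mu_{b,1}+\Gamma s_{b-1}\qquad\text{and}\qquad -Z_2^b\mu_{b,2}+\Gamma s_{b-1}.$$
The difference of these polynomials is entry $i$ of $s_b$, so the induction continues. We deliver $2K$ symbols every two slots.

**Half duplex.** Use two groups of $2K$ relays. Group $b\bmod2$ listens in block $b$ and transmits in block $b+1$. In the definition of $\theta_{b,t}$, restrict $H$ to the listeners and $F$ to the transmitters. Let $\Gamma$ be a full $2K\times2K$ matrix of indeterminates, evaluated at the block of $G$ from transmitters to listeners. The rest is unchanged. ∎

### 4.3 Achievability in Theorem 1(a)

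Use exactly $K=N(N-1)$ users.

**Lemma 6.** Fix $G\ne0$. For almost every $(H,F)$ there are diagonal matrices $\Lambda$ and $A$ such that $H\Lambda F=A-G$ and $A-G$ is invertible. Moreover, with $B=(A-G)^{-1}H\Lambda$, there is a good $K\times K$ matrix $\beta$ whose first $N$ rows are $B$ and which satisfies $\beta F=\binom{I}{0}$.

*Proof.* Call $(H,F)$ *regular* if the off-diagonal parts of the $h_kf_k$ form a basis of the zero-diagonal matrices. In that case $\Lambda$ and $A$ are unique, and they are rational in $(H,F)$.

Since rank-one matrices span all matrices, a generic pair is regular. For the same reason, $G$ together with any $K-1$ of these off-diagonal parts is generically independent. So $\Lambda$ is generically invertible.

Let
$$\mathcal V=\{(H,F):\operatorname{rank}F=N,\ HF+G\text{ is diagonal}\}.$$
This is an affine bundle over the irreducible space of pairs $(F,A)$, so it is irreducible. It contains regular points: replace $H$ by $H\Lambda$ in a generic pair.

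Where $HF$ is invertible, the map $(H,F)\mapsto((HF)^{-1}H,F)$ sends $\mathcal V$ onto $\{(B,F):BF=I\}$. To see this, take $H=(A-G)B$ with $A-G$ invertible.

By irreducibility, regular points with $HF$ invertible are dense in $\mathcal V$, and at these points $\Lambda=I$. Hence the rational function $\det(A-G)$ is not identically zero, and $(H,F)\mapsto(B,F)$ has dense image in $\{BF=I\}$.

For an auxiliary $(K-N)\times K$ matrix $C$, put
$$\beta=\binom{B}{C(I-FB)} .$$
Every invertible matrix has this form for some $(B,F,C)$ with $BF=I$. Thus $(H,F,C)\mapsto\beta$ has dense image, and Fubini's theorem finishes the proof. ∎

Let $Z$ be a $K\times K$ matrix of indeterminates, with row blocks $Z_1,\dots,Z_{N-1}$ of height $N$. Let $Z_t^\#$ be column block $t$ of its adjugate.

Let $\beta_t$ be $\beta$ with row blocks 1 and $t$ exchanged. It is good, and
$$Z_t(\beta_t)=B,\qquad Z_t^\#(\beta_t)=(\det\beta_t)F,\qquad\det\beta_t\ne0.$$
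For almost every $H$, we can also choose good points $\alpha_t$ with $Z_t(\alpha_t)=H$.

Block $b$ has $N-1$ slots and carries a vector $\mu_b$ of $K$ data symbols. At its start, relay $i$ knows entry $i$ of $Z_t\mu_{b-1}$ for every $t$. In slot $t$, send
$$u=B\mu_{b-1}(\beta_t),\qquad x=\mu_b(\alpha_t)+\Lambda\mu_{b-1}(\beta_t).$$
Each node can compute its own entry. Since $H\Lambda+GB=AB$,
$$Hx+Gu=(Z_t\mu_b)(\alpha_t)+Au .$$
Relay $i$ subtracts $A_{ii}u_i$ and decodes entry $i$ of $Z_t\mu_b$, as required.

The destinations hear
$$Fu=(\det\beta_t)^{-1}(Z_t^\#Z_t\mu_{b-1})(\beta_t).$$
Destination $k$ decodes entry $k$ of this polynomial vector. Summing over $t$ gives $(\det Z)\mu_{b-1,k}$, and hence its symbol. The rate is $K/(N-1)=N$ symbols per slot. ∎

### 4.4 Achievability in Theorem 1(b)

Use $K=N-1$ users and number the relays $0,\dots,K$. Let $H_*$ and $F_*$ be the square submatrices for relays $1,\dots,K$. Let $g$ be the column of gains from relay 0 to these relays, and $g'$ the row of gains in the reverse direction.

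Take indeterminates $Z$ (a $K\times K$ matrix) and $\gamma$ (a $K$-vector). The points $\alpha=(H_*,g)$ and $\beta=(F_*^{-1},g)$ are good almost everywhere.

Suppose relay 0 holds a data symbol $w$ of user 1, and the sources have a new vector $\mu$.

*First slot.* The sources send $\mu(\alpha)$ and relay 0 sends $w(\alpha)$. Every destination decodes $w$. Relays $1,\dots,K$ decode their entries of $Z\mu+\gamma w$.

*Second slot.* These relays send $F_*^{-1}\mu(\beta)+gw(\beta)$. Destination $k$ removes the known term in $w$ and decodes $\mu_k$.

Relay 0 listens in the second slot. Source $k$ sends $-(g'F_*^{-1})_k\,\mu_k(\beta)/H_{0k}$, which cancels $\mu_k$ at relay 0. Source 1 adds $w'(\beta)$ for a new symbol $w'$. Relay 0 removes the known term in $w$ and decodes $w'$.

This delivers $K+1=N$ symbols every two slots and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bound

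Give destination $k$ all the other messages, and the signals at all $N$ relay antennas in every slot. It can then compute the relay transmissions and cancel them. What remains is the point-to-point channel $h_kx_k+z$.

The rate is therefore at most the time average of $\mathbb E\log(1+p\|h_k\|^2)$, where $p$ is the source power conditional on the channel states. We have
$$1+p\|h_k\|^2\le(1+Np)\max(1,\|h_k\|^2/N).$$
The variable $\|h_k\|^2/N$ has mean 1 and variance $1/N$, so the last factor has mean at most $1+1/(2\sqrt N)$. Since $N\ge8$, Jensen's inequality gives the bound $\log(1+NP)+0.3$.

### 5.2 A coupling

We match channel states across time, as in ergodic interference alignment and neutralization [15, 16, 6]. The following coupling makes this work over two hops for every $K$.

**Lemma 7.** Let $M\ge2q$. There are jointly distributed matrices $\hat H\in\mathbb C^{M\times q}$ and $\hat F\in\mathbb C^{q\times M}$, each with i.i.d. $\mathcal{CN}(0,1)$ entries, such that
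$$\hat F\hat H=\lambda I,\qquad \mathbb E\ln\lambda\ge\ln\frac M{8e}.$$

*Proof.* Let $W$ be a $q\times q$ complex Wishart matrix with $M$ degrees of freedom, and let $\lambda$ be its least eigenvalue. Put $C=\lambda W^{-1}$, whose eigenvalues lie in $(0,1]$. Let $Q_1,Q_2$ be disjoint blocks of $q$ columns of an independent Haar unitary $M\times M$ matrix. Define
$$\tilde Q=Q_1C+Q_2(I-C^2)^{1/2},\qquad\hat H=Q_1W^{1/2},\qquad\hat F=W^{1/2}\tilde Q^*.$$
Given $W$, both $Q_1$ and $\tilde Q$ are uniformly distributed orthonormal frames. By the polar decomposition, $\hat H$ and $\hat F$ are standard Gaussian matrices. Their product is $W^{1/2}CW^{1/2}=\lambda I$.

We bound $\lambda$ as in Edelman [17]. The unordered eigenvalues have density
$$\frac1{J_{q,M}}\prod_ix_i^{M-q}e^{-x_i}\prod_{i<j}(x_i-x_j)^2,\qquad J_{q,M}=\prod_{j=1}^qj!\,(M-j)!.$$
Since $(x_i-x)^2\le x_i^2$ for $x_i\ge x\ge0$, the density of $\lambda$ at $x$ is at most $qJ_{q-1,M+1}J_{q,M}^{-1}x^{M-q}$. With $r=M-q+1\ge M/2+1$, integration gives
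$$\Pr(\lambda\le x)\le\binom M{q-1}\frac{x^r}{r!}\le\Big(\frac{4ex}r\Big)^r .$$
Hence $\mathbb E\ln\lambda\ge\ln\frac r{4e}-\frac1r$. Finally, $re^{-1/r}\ge r-1\ge M/2$. ∎

### 5.3 An ideal frame

Use two groups of $M=\lfloor N/2\rfloor\ge4K$ relays, and set $q=2K$. Note that $N\le9M/4$. We may assume $P\ge4/M$, since otherwise $NP<9$ and the claimed rate is zero.

A frame consists of $L+1$ blocks of two slots. For $b\le L$, group $b\bmod2$ listens in block $b$ and transmits in block $b+1$. In an *ideal* frame the channel states are coupled as follows.

- The two slots of each block have relay-to-relay matrices $G_b$ and $-G_b$.
- Let $\hat H_b$ consist of the two first-hop matrices of block $b$, restricted to the listeners and placed side by side. Let $\hat F_{b+1}$ consist of the two second-hop matrices of block $b+1$, restricted to the same relays and stacked. These are coupled by Lemma 7.
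- All remaining choices are independent.

Each individual slot has exactly the true channel law.

The sources send independent $\mathcal{CN}(0,P)$ symbols. Each listener adds its two observations. In both slots of the next block it sends $\eta$ times this sum, where $\eta^2=P/(2KP+2)$.

The relay-to-relay terms cancel in the sum, because the transmitted vector is repeated while $G$ changes sign. Each relay uses power $P$ in at most half the slots. Stream $j\in\{1,\dots,2K\}$ reaches its destination free of interference, with signal-to-noise ratio
$$\frac{\lambda^2P}{2\big(K+1/P+\|\hat f_j\|^2\big)},$$
where $\hat f_j$ is row $j$ of $\hat F$.

The denominator has mean at most $3M$. Use the convexity of $t\mapsto\log(1+e^t)$, the concavity of the logarithm, and Lemma 7. The stream's rate is at least
$$\log\Big(1+\frac{MP}{192e^2}\Big)\ge\log\Big(1+\frac{NP}{3193}\Big)\ge\log(1+NP)-11.65 .$$

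### 5.4 Causal scheduling

Partition the state space into finitely many cells of positive probability. All cells have small diameter, except one of small probability. Draw $(1-\varepsilon)n$ independent ideal frames, known to all nodes. The channel state of one initial slot supplies this common randomness.

Divide time into $2L+2$ phases of $n$ slots. In phase $j$, assign each slot to a frame that has not yet been served in this phase and whose $j$th state lies in the same cell as the current state. Unassigned slots are idle. By the law of large numbers, every frame is served in every phase with probability tending to one. Otherwise we stop and declare an error.

Up to this vanishing error event, the resulting actual frames are i.i.d., and each of their slots has the true channel law. As the partition is refined, an actual frame converges in probability to its ideal frame.

Use the same relay operations as before. Relay powers are polynomials in states with fixed Gaussian marginals, so they are uniformly integrable by Hölder's inequality. Their averages converge to the ideal values, which are at most $P/2$.

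Use Gaussian codebooks across frames and treat residual interference as noise. Each stream achieves $\mathbb E\log(1+\mathrm{SINR})$. The SINR is continuous in the states, so Fatou's lemma recovers at least the ideal rate in the limit.

Finally let $\varepsilon\to0$ and $L\to\infty$. For block fading, schedule fading blocks instead of slots. ∎

## 6. What remains open

Theorem 1 decides exactly when the relay cut-set bound is achieved, but it does not give the value of $d$ below the threshold. In particular, we do not know whether the loss in the $K\times K\times K$ network grows with $K$. The least number of relays giving $K$ DoF is determined here only within a factor of two.
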